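\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{url}
\usepackage[a4paper,text={140mm,240mm},centering,headsep=5mm,footskip=10mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Si}{{\mathbf{Si}}}
\newcommand{\Set}{{\mathbf{Set}}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\op}{{\rm op}}
\newcommand{\id}{{\rm id}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mor}{\operatorname{Mor}}
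\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Pro}[1]{{\rm pro}^{#1}\text{-}}
\newcommand{\al}{\langle\alpha\rangle}

\begin{document}

\title{Transfers in the transfinite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerz's theorems on the transfinite enlargement of a coherent
site. An injective sheaf has transfer maps along coverings, and these survive transfinite
composition. This yields full faithfulness of the pullback and invariance of cohomology
at the same time, without any description of the coverings of the enlarged site.
\end{abstract}

\subjclass{18F10, 18F20}
\maketitle

\section{Introduction}

\noindent
In \cite{Ke} M.\ Kerz attaches to an admissible coherent site $\C$ and an infinite
cardinal $\alpha$ a site $\al\C$, modelled on the pro-\'etale site of Bhatt and Scholze
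\cite{BS}. Its objects are the pro-objects of $\C$ of size at most $\alpha$. Its topology,
the transfinite topology, is generated by the coverings of $\C$ under the rule that
covering morphisms may be composed transfinitely.

In this paper we give a simpler proof of the two main theorems of \cite{Ke}. The first,
Theorem~\ref{thm1} below, says that $\al\C$ is the universal $\alpha$-transfinite site
receiving a functor from $\C$, and that pullback of sheaves to $\al\C$ is fully faithful
and does not change the cohomology of bounded below complexes. The second,
Theorem~\ref{thm2}, provides enough weakly contractible objects when $\alpha$ is large.

\medskip

The proof in \cite[Sec.\ 5, 6]{Ke} rests on a description of the coverings. One finds a
basis for an auxiliary weak topology, and then a basis for the transfinite topology by
forming coproducts and concatenations of towers. Next one shows that the covering
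morphisms in this basis can be represented levelwise by coverings of $\C$. These steps use
two theorems of Isaksen on pro-categories, \cite[Thm.\ 6.1, Cor.\ 5.2]{Isa}.

All of this can be omitted, for the following reason. Let $I$ be an injective sheaf on $\C$
and let $Y\to X$ be a covering morphism. By injectivity the restriction map
\[
I(T)\to I(Y\times_X T)
\]
has a left inverse which is natural in $T\in\C/X$. We call it a transfer. Transfers extend
to pro-objects, they can be pulled back, and they can be composed, even transfinitely. As
the transfinite topology is generated by these operations, there is a transfer along each
of its finite coverings. But a transfer is a contracting homotopy for the \v{C}ech complex.
In low degrees this gives the sheaf property, hence full faithfulness and, together with
a formal argument, admissibility of $\al\C$. In higher degrees it gives the comparison of
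cohomology. The only fact about towers that enters is that a transfinite composition of
split epimorphisms splits.

\medskip

Several ingredients are taken from earlier work. The colimit formula for the pullback and
the reduction to \v{C}ech cohomology of injective sheaves are as in \cite[Sec.\ 5.1]{BS}
and \cite[Sec.\ 6]{Ke}. The short proofs of Proposition~\ref{prop.topos} and
Lemma~\ref{lem.exist} are those of Kerz, included for completeness. The homotopy of
Lemma~\ref{lem.cech} is the usual one from descent along a split map. Comparing a topology
with the class of families along which a given presheaf has universal descent is an idea
from \cite[Exp.\ II.2, V$^{\rm bis}$]{SGA4}; for its use with finitary presheaves see
\cite{BM}. Pro-objects with the topology of effective epimorphisms are studied in
\cite[Sec.\ 6, 7]{Lu} and \cite{MY}. What seems to be new is the use of transfers in place
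of a description of the coverings. No result of \cite{Ke} is assumed.

\subsection*{Notation}
Throughout, $\alpha$ is an infinite cardinal and $\Lambda$ is a commutative ring. An
$\alpha$-limit is a limit over a category with at most $\alpha$ morphisms. Small means
essentially small, and left exact means preserving finite limits. The empty family counts
as finite.

A covering in a site is a family which generates a covering sieve, and a covering morphism
is a covering with one member. A family $\fV$ refines a family $\fU$ with the same target
if each member of $\fV$ factors through a member of $\fU$. A site is coherent if it is
small, has finite limits, and each covering is refined by a finite one. A left exact
functor between sites is continuous if it preserves coverings. The Yoneda embedding is
denoted by $\y$.

\section{Preliminaries on pro-objects and towers}

\noindent
This section recalls the standard facts that we need. Let $\C$ be a small category with
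finite limits.

\subsection*{Pro-objects}
The category $\Pro{}\C$ is the opposite of the category $\Lex(\C,\Set)$ of left exact
functors. It is complete, and it contains $\C$ as a full subcategory closed under finite
limits. For $X\in\C$ and any cofiltered diagram $(U_j)$ of pro-objects we have
\begin{equation}\label{eq.compact}
\Mor(\lim_j U_j,X)=\colim_j\Mor(U_j,X).
\end{equation}
Let $\bP=\Pro{\alpha}\C$ be the full subcategory of cofiltered $\alpha$-limits
$U=\lim_jU_j$ with $U_j\in\C$. We call such a limit a presentation of $U$. The category
$\bP$ is small and closed under $\alpha$-limits. Indeed, $\bP^\op$ consists of the
$\alpha^+$-presentable objects of the locally finitely presentable category
$\Lex(\C,\Set)$, see \cite[Prop.\ 2.3.11]{MP} and \cite[Prop.\ 1.16]{AR}.

By \eqref{eq.compact} the projections $U\to U_j$ of a presentation are cofinal among the
morphisms from $U$ to objects of $\C$. So Kan extensions along $\C\to\bP$ can be computed
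from presentations, and $\bP/X=\Pro{\alpha}(\C/X)$ for $X\in\C$.

\begin{lem}\label{lem.univ}
If $\D$ has $\alpha$-limits, restriction is an equivalence from the category of functors
$\bP\to\D$ preserving $\alpha$-limits to the category of left exact functors $\C\to\D$.
\end{lem}

\begin{proof}
A functor preserving $\alpha$-limits is the right Kan extension of its restriction.
Conversely, let $u$ be left exact, with right Kan extension $\hat u(U)=\lim_ju(U_j)$. For
$D\in\D$ the functor $L=\Mor(D,u(-))$ is an object of $\Pro{}\C$, and
$\Mor(D,\hat u(U))=\lim_jL(U_j)=\Mor(L,U)$. Hence $\hat u$ preserves $\alpha$-limits.
\end{proof}

\subsection*{Finitary presheaves}
A presheaf of sets or of $\Lambda$-modules on $\bP$ is finitary if it turns cofiltered
$\alpha$-limits into colimits. The left Kan extension to $\bP$ of a presheaf $F$ on $\C$ is
\[
F^\sharp(U)=\colim_jF(U_j).
\]
The functor $F\mapsto F^\sharp$ preserves colimits and finite limits. The presheaf
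$F^\sharp$ is finitary: this is \eqref{eq.compact} if $F$ is representable, and every
presheaf of sets is a colimit of representable ones. The case of modules follows by
looking at underlying sets. Thus restriction to $\C$ is an equivalence from finitary
presheaves on $\bP$ to presheaves on $\C$, with inverse $F\mapsto F^\sharp$.

\subsection*{Towers}
Let $\lambda>0$ be an ordinal. A $\lambda$-tower in a category is an inverse system
$(F_i)_{i<\lambda}$ such that $F_\mu=\lim_{i<\mu}F_i$ for each limit ordinal
$\mu<\lambda$. Its steps are the morphisms $F_{i+1}\to F_i$, and its composition is
$F_{<\lambda}=\lim_{i<\lambda}F_i\to F_0$.

\begin{lem}\label{lem.split}
If the steps of a tower are split epimorphisms, then so is its composition, provided it
exists.
\end{lem}

\begin{proof}
Choose sections $\sigma_i:F_i\to F_{i+1}$ of the steps. Define compatible morphisms
$s_i:F_0\to F_i$ by $s_0=\id$, $s_{i+1}=\sigma_is_i$, and $s_\mu=(s_i)_{i<\mu}$ at limit
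ordinals. Then $(s_i)_{i<\lambda}$ is a section of the composition.
\end{proof}

\section{Admissible and transfinite sites}

\noindent
The definitions in this section are those of \cite[Sec.\ 3]{Ke}.

\begin{defn}
A coherent site is admissible if it is subcanonical, it has a strict initial object
$\emptyset$, it has finite coproducts which are disjoint and stable under pullback, and
the inclusions of the summands of any finite coproduct form a covering.

An admissible site is $\alpha$-transfinite if it has $\alpha$-limits and, for
$\lambda\le\alpha$, the composition of any $\lambda$-tower of covering morphisms is a
covering morphism.
\end{defn}

\begin{defn}
A topos is $\alpha$-transfinite if, for $\lambda\le\alpha$, the composition of any
$\lambda$-tower of epimorphisms is an epimorphism. It is transfinite if this holds for all
$\lambda$. An object is weakly contractible if every epimorphism onto it splits. A topos
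has enough such objects if each object is a quotient of one.
\end{defn}

\begin{lem}\label{lem.lift}
Let $F\to G$ be an epimorphism of sheaves on an admissible site and let $s\in G(U)$. There
is a covering morphism $V\to U$ such that $s|_V$ lifts to $F(V)$.
\end{lem}

\begin{proof}
The section lifts on the members of a finite covering $\{U_k\to U\}$. Take
$V=\coprod_kU_k$ and note that sheaves turn finite coproducts into products.
\end{proof}

\begin{prop}\label{prop.topos}
The topos of sheaves on an $\alpha$-transfinite site is $\alpha$-transfinite.
\end{prop}

\begin{proof}
Let $(F_i)_{i<\lambda}$ be a tower of epimorphisms, $\lambda\le\alpha$, and let
$s_0\in F_0(U_0)$. We choose recursively a tower of covering morphisms $(U_i)_{i<\lambda}$
and compatible sections $s_i\in F_i(U_i)$. At a successor we use Lemma~\ref{lem.lift}. At a
limit ordinal we put $U_\mu=\lim_{i<\mu}U_i$ and $s_\mu=(s_i|_{U_\mu})_{i<\mu}$. The same
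formula then lifts $s_0$ to $F_{<\lambda}$ over the covering morphism
$U_{<\lambda}\to U_0$.
\end{proof}

\section{Main theorems}

\noindent
Admissible sites, continuous left exact functors and natural isomorphisms form a
$2$-category $\Si$. Let $\Si_\alpha$ be the $2$-subcategory of $\alpha$-transfinite sites
and continuous functors preserving $\alpha$-limits. The following statements are
\cite[Thm.\ 4.1, 4.2]{Ke}, together with \cite[Cor.\ 4.3, Rmk.\ 4.4]{Ke}.

\begin{thm}\label{thm1}
The inclusion $\Si_\alpha\to\Si$ has a left adjoint $\C\mapsto\al\C$. For any admissible
site $\C$ the topos $\Sh(\al\C)$ is $\alpha$-transfinite, and the morphism of topoi
$\pi:\Sh(\al\C)\to\Sh(\C)$ induced by the unit has the following properties.
\begin{itemize}
\item[(i)] The functor $\pi^*$ is fully faithful.
\item[(ii)] For any bounded below complex $K$ of sheaves of $\Lambda$-modules on $\C$ the
morphism $K\to{\bf R}\pi_*\pi^*K$ is a quasi-isomorphism. In particular
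$H^n(X,K)=H^n(X,\pi^*K)$ for all $X\in\C$ and all $n$.
\end{itemize}
\end{thm}

We construct $\al\C$ in Section~\ref{sec.top} and prove Theorem~\ref{thm1} in
Section~\ref{sec.transfer}.

Call $\C$ $\beta$-small if every object $X$ has a set $S(X)$ of at most $\beta$ covering
morphisms with target $X$ such that any covering morphism $Y\to X$ is refined by a member
of $S(X)$. This holds for example if $\beta$ is the number of morphisms in a skeleton of
$\C$.

\begin{thm}\label{thm2}
Let $\C$ be a $\beta$-small admissible site and let $\alpha\ge\beta$. Then $\Sh(\al\C)$ is
generated by a set of coherent, weakly contractible objects. It has enough weakly
contractible objects and is transfinite.
\end{thm}

This is proved in Section~\ref{sec.weak}.

\section{The transfinite topology}\label{sec.top}

\noindent
Let $\C$ be a coherent site and $\bP=\Pro{\alpha}\C$. The transfinite topology is the
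weakest topology on $\bP$ for which $\C\to\bP$ is continuous and covering morphisms are
closed under composition of $\lambda$-towers, $\lambda\le\alpha$. The resulting site is
$\al\C$. We restate this definition as an induction principle.

\begin{defn}
A class $\sK$ of finite families $\{U_k\to U\}$ in $\bP$ is saturated if the following
hold.
\begin{itemize}
\item[(S1)] $\sK$ is a pretopology: it contains the isomorphisms and is stable under base
change and under composition of families.
\item[(S2)] A finite family which is refined by a member of $\sK$ lies in $\sK$.
\item[(S3)] If the steps of a $\lambda$-tower, $\lambda\le\alpha$, lie in $\sK$, then so
does its composition.
\end{itemize}
\end{defn}

\begin{prop}\label{prop.ind}
The site $\al\C$ is coherent, and its finite coverings form the smallest saturated class
containing the finite coverings of $\C$.
\end{prop}

\begin{proof}
Let $\sK_0$ be the intersection of all saturated classes containing the finite coverings
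of $\C$. It is saturated. By (S1) the sieves containing a member of $\sK_0$ form a topology
$\tau$, and by (S2) the finite $\tau$-coverings are exactly the members of $\sK_0$. So
$\tau$ is coherent and has the two properties required of the transfinite topology. For
any topology with these two properties the finite coverings form a saturated class, which
must contain $\sK_0$. Hence $\tau$ is the weakest one.
\end{proof}

\begin{cor}\label{cor.univ}
Let $\D$ be an $\alpha$-transfinite site. A functor $v:\al\C\to\D$ preserving
$\alpha$-limits is continuous if and only if its restriction to $\C$ is continuous.
\end{cor}

\begin{proof}
The finite families which $v$ sends to coverings form a saturated class.
\end{proof}

\section{Transfers}\label{sec.transfer}

\noindent
We keep the notation of Section~\ref{sec.top}. Let $A$ be a presheaf of $\Lambda$-modules
on $\bP$ and let $\fU=\{U_k\to U\}$ be a finite family. Define a presheaf on $\bP/U$ by
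\[
A^\fU(T)=\prod_kA(U_k\times_UT).
\]

\begin{defn}
A transfer for $A$ along $\fU$ is a left inverse of the restriction morphism $A\to A^\fU$
in the category of presheaves of $\Lambda$-modules on $\bP/U$.
\end{defn}

\begin{lem}\label{lem.cech}
If $A$ has a transfer along $\fU$, then the augmented \v{C}ech complex
\[
0\to A(U)\to C^0(\fU,A)\to C^1(\fU,A)\to\cdots
\]
is exact.
\end{lem}

\begin{proof}
Put $C^{-1}=A(U)$. For $n\ge0$ let $T$ run through the fibre products
$U_{k_1}\times_U\cdots\times_UU_{k_n}$. Then $C^{n-1}=\prod_TA(T)$ and
$C^n=\prod_TA^\fU(T)$, so the transfer defines $h:C^n\to C^{n-1}$. The cofaces satisfy
$hd^0=\id$ because the transfer is a left inverse, and $hd^{i+1}=d^ih$ because it is
natural in $T$. For $d=\sum_i(-1)^id^i$ we get $hd+dh=\id$.
\end{proof}

\begin{prop}\label{prop.key}
Let $I$ be an injective sheaf of $\Lambda$-modules on $\C$. Then $A=I^\sharp$ has a
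transfer along every finite covering of $\al\C$.
\end{prop}

\begin{proof}
First let $\fU$ be a finite covering of an object $X$ in $\C$. On $\C/X$ the morphism
$A\to A^\fU$ is a monomorphism of sheaves. Its source $I|_{\C/X}$ is injective, since
restriction to $\C/X$ has an exact left adjoint \cite[Tag 03F3]{StP}. So there is a left
inverse on $\C/X$. As $A$ and $A^\fU$ are finitary on $\bP/X=\Pro{\alpha}(\C/X)$, it
extends to a left inverse on $\bP/X$.

By Proposition~\ref{prop.ind} it remains to see that the finite families along which $A$
has a transfer form a saturated class.

(S1) Isomorphisms are clear. For a base change along $U'\to U$, restrict the transfer to
$\bP/U'$. Given transfers along $\{U_k\to U\}$ and along each $\{U_{kl}\to U_k\}$, evaluate
the latter at $U_k\times_UT$ and compose:
\[
\prod_{k,l}A(U_{kl}\times_UT)\to\prod_kA(U_k\times_UT)\to A(T).
\]

(S2) If $\fV$ refines $\fU$, then $A\to A^\fV$ factors through $A\to A^\fU$. So a transfer
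along $\fV$ gives one along $\fU$.

(S3) Let $(U_i)_{i<\lambda}$ be a tower with transfers along its steps,
$\lambda\le\alpha$. Consider the presheaves $A_i(T)=A(U_i\times_{U_0}T)$ on $\bP/U_0$. Each
$A_i\to A_{i+1}$ has a left inverse, namely the transfer along $U_{i+1}\to U_i$ evaluated
at $U_i\times_{U_0}T$. Since $A$ is finitary,
\[
\colim_{i<\mu}A_i(T)=A(U_{<\mu}\times_{U_0}T)\qquad(0<\mu\le\lambda).
\]
Thus the $A_i$ form a tower of split epimorphisms in the opposite of the category of
presheaves of modules. By Lemma~\ref{lem.split} the morphism
$A_0\to\colim_{i<\lambda}A_i$ has a left inverse. This is a transfer along
$U_{<\lambda}\to U_0$.
\end{proof}

The continuous left exact functor $\C\to\al\C$ induces a morphism of topoi $\pi$. Here
$\pi_*$ is restriction to $\C$, and $\pi^*F$ is the sheafification of $F^\sharp$.

\begin{cor}\label{cor.sheaf}
For any sheaf of sets $F$ on $\C$ the presheaf $F^\sharp$ is a sheaf on $\al\C$. Hence
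$\pi^*F=F^\sharp$, the unit $F\to\pi_*\pi^*F$ is an isomorphism, and $\pi^*$ is fully
faithful.
\end{cor}

\begin{proof}
For injective abelian sheaves the sheaf property follows from Proposition~\ref{prop.key}
and Lemma~\ref{lem.cech}. Any sheaf of sets embeds into the free abelian sheaf it
generates, and so into an injective abelian sheaf. Choose such embeddings $F\to I_0$ and
$I_0\amalg_FI_0\to I_1$, where the pushout is taken in sheaves of sets. In a topos a
monomorphism is the equalizer of its cokernel pair, so $F$ is the equalizer of two maps
$I_0\rightrightarrows I_1$ of sheaves of sets. Then $F^\sharp$ is the equalizer of
$I_0^\sharp\rightrightarrows I_1^\sharp$, and therefore a sheaf.
\end{proof}

\begin{cor}\label{cor.coh}
For a bounded below complex $K$ of sheaves of $\Lambda$-modules on $\C$ the morphism
$K\to{\bf R}\pi_*\pi^*K$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
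We use Cartan's criterion: an abelian sheaf on a coherent site whose higher \v{C}ech
cohomology vanishes for all finite coverings has no higher cohomology on any object, see
\cite[Prop.\ V.4.3]{SGA4} or \cite[Tag 03F9]{StP}. By Proposition~\ref{prop.key} and
Lemma~\ref{lem.cech} it applies to $\pi^*I=I^\sharp$ for $I$ injective. So $\pi^*I$ is
$\pi_*$-acyclic. If $K\to I^\bullet$ is a bounded below injective resolution, exactness of
$\pi^*$ now gives ${\bf R}\pi_*\pi^*K\simeq\pi_*\pi^*I^\bullet=I^\bullet$.
\end{proof}

\begin{prop}\label{prop.adm}
If $\C$ is admissible, then so is $\al\C$, and $\C\to\al\C$ preserves finite coproducts.
\end{prop}

\begin{proof}
For a presentation $U=\lim_jU_j$ we have $\y(U)=\lim_j(\y(U_j)|_\C)^\sharp$. So $\al\C$ is
subcanonical by Corollary~\ref{cor.sheaf}. The object $\emptyset$ is initial in $\bP$ and
is covered by the empty family. It is strict, because all objects of $\C/\emptyset$, and
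hence of $\bP/\emptyset=\Pro{\alpha}(\C/\emptyset)$, are isomorphic to $\emptyset$.

Let $1$ be the final object and $2=1\amalg1$ in $\C$. Let $W\to2$ be any morphism in $\bP$,
with fibres $W_0$ and $W_1$. By base change $W_0\to W$ and $W_1\to W$ are monomorphisms
which form a covering, and $W_0\times_WW_1=\emptyset$. The sheaf condition for
representable presheaves therefore says that $W=W_0\amalg W_1$. This coproduct is disjoint
and covering. It is stable under pullback, since the same argument applies to any
$W'\to W\to2$.

Finally, any two objects have presentations $U=\lim_jU_j$ and $V=\lim_jV_j$ with a common
index category, for instance the product of two given ones. Then
$W=\lim_j(U_j\amalg V_j)$, with coproducts formed in $\C$, maps to $2$ with fibres $U$ and
$V$. So $W=U\amalg V$. Constant presentations give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
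The site $\al\C$ is admissible by Proposition~\ref{prop.adm}, hence $\alpha$-transfinite by
construction. For $\D\in\Si_\alpha$, Lemma~\ref{lem.univ} and Corollary~\ref{cor.univ} show
that restriction
\[
\Mor_{\Si_\alpha}(\al\C,\D)\to\Mor_{\Si}(\C,\D)
\]
is an equivalence of groupoids. This is the adjunction. The other assertions are
Proposition~\ref{prop.topos} and Corollaries~\ref{cor.sheaf} and~\ref{cor.coh}.
\end{proof}

\begin{rmk}
Corollaries~\ref{cor.sheaf} and~\ref{cor.coh} hold for every coherent site, admissible or
not. Their proofs also apply to any weaker coherent topology on $\bP$ for which $\C\to\bP$
is continuous, such as the weak topology of \cite[Sec.\ 5]{Ke}.
\end{rmk}

\section{Weakly contractible objects}\label{sec.weak}

\noindent
Let $\C$ be admissible. We say that $W\in\bP$ is $\C$-projective if
$\Mor(W,Y)\to\Mor(W,X)$ is surjective for every covering morphism $Y\to X$ in $\C$. Such
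objects go back to Barr \cite{Ba}, see also \cite[Sec.\ 6.2]{Lu}.

\begin{lem}\label{lem.proj}
If $W$ is $\C$-projective, then $\y(W)$ is weakly contractible in $\Sh(\al\C)$.
\end{lem}

\begin{proof}
A summand $W'$ of a $\C$-projective object $W'\amalg W''$ is $\C$-projective. Indeed, to
lift $W'\to X$ along a covering morphism $Y\to X$, lift $W'\amalg W''\to X\amalg1$ along
the covering morphism $Y\amalg1\to X\amalg1$ and restrict to $W'$.

Let $\sK$ be the class of finite families $\{U_k\to U\}$ such that every morphism $Q\to U$
with $Q$ $\C$-projective lifts to $\coprod_kU_k$. It contains the finite coverings of $\C$
and the isomorphisms, and it satisfies (S2). It is stable under base change because
coproducts are. It is stable under composition because a lift $Q\to\coprod_kU_k$ decomposes
$Q$ into $\C$-projective summands $Q_k\to U_k$, which can be lifted further one at a time.
For (S3) apply Lemma~\ref{lem.split} to the tower of sets $\Mor(Q,U_i)$.

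By Proposition~\ref{prop.ind} every covering morphism $V\to W$ lies in $\sK$, so it splits.
By Lemma~\ref{lem.lift} every epimorphism onto $\y(W)$ splits.
\end{proof}

\begin{lem}\label{lem.exist}
If $\C$ is $\alpha$-small, then for every $U\in\bP$ there is a covering morphism $W\to U$
with $W$ $\C$-projective.
\end{lem}

\begin{proof}
Choose a presentation $U=\lim_jU_j$. List the base changes to $U$ of the members of all the
sets $S(U_j)$ as $(V_i\to U)_{i<\alpha}$, repetitions being allowed. Let $U'$ be the
product of the $V_i$ over $U$. The partial products form an $\alpha$-tower of covering
morphisms, so $U'\to U$ is a covering morphism.

Given $U\to X$ and a covering morphism $Y\to X$ in $\C$, the composite $U'\to U\to X$ lifts
to $Y$. Indeed, $U\to X$ factors through some $U_j$, and $Y\times_XU_j\to U_j$ is refined
by a member of $S(U_j)$.

Now iterate, and let $W$ be the limit of $\cdots\to U''\to U'\to U$. Then $W\to U$ is a
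covering morphism. By \eqref{eq.compact} any $W\to X$ factors through a finite stage, so it
lifts to $Y$ at the next one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $W$ run through the $\C$-projective objects. The sheaves $\y(W)$ generate by
Lemma~\ref{lem.exist} and are weakly contractible by Lemma~\ref{lem.proj}. They are
coherent, as are all representable sheaves on a subcanonical coherent site
\cite[Exp.\ VI.2]{SGA4}. Every sheaf is a quotient of a coproduct of sheaves $\y(W)$, and
such a coproduct is weakly contractible. Finally, a morphism of sheaves $F\to G$ is an
epimorphism if and only if all the maps $F(W)\to G(W)$ are surjective. So the topos is
transfinite by Lemma~\ref{lem.split}, applied in $\Set$.
\end{proof}

\end{document}
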